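# A short proof of the Lim–Zlatoš theorem on non-local Fisher–KPP transition fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Zlatoš constructed transition fronts for $u_t=J*u-u+f(x,u)$ with spatially inhomogeneous KPP reactions. We give a short, self-contained proof of their full theorem. The profile of the sub-solution is defined by an explicit integral, the sharpened Harnack estimate follows from one extremal argument, and the front is obtained by monotone iteration. The proof uses no travelling-wave theory, spectral theory or theory of the Cauchy problem.

## 1. Introduction

### The theorem

Consider
$$u_t=Hu+f(x,u),\qquad Hu:=J*u-u,\qquad (x,t)\in\mathbb R^2, \tag{1}$$
under the hypotheses of [LZ]:

**(J)** $J\in C^1(\mathbb R)$ is non-negative, even and non-increasing on $[0,\infty)$, with $\operatorname{supp}J=[-\delta,\delta]$ and $\int J=1$.

**(G)** $g\in C^1([0,1])$ is non-negative, $g(0)=g(1)=0$, $g'(0)=1$, $g'$ is decreasing, $g'(1)\ge-1$, and $\int_0^1u^{-2}(u-g(u))\,du<\infty$.

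**(F)** $f\in C^2(\mathbb R\times[0,1])$, $f(x,0)=f(x,1)=0$, and there is $\theta_1\in(0,1)$ such that $f_u\le0$ for $u\in[\theta_1,1]$. With $a(x):=f_u(x,0)$,
$$a(x)g(u)\le f(x,u)\le a(x)u .$$

As in [LZ], $f\in C^2$ includes boundedness of the derivatives. Put $a_-=\inf a$ and $a_+=\sup a$, and assume $a_->0$. We set $f=0$ for $u>1$.

Solutions are classical: $u$ and $u_t$ are continuous and (1) holds pointwise. Sub- and super-solutions satisfy (1) with $\le$ and $\ge$, respectively. A *transition front* is a solution $0\le u\le 1$ with $u(-\infty,t)=1$ and $u(+\infty,t)=0$ for every $t$, and with
$$\sup_{t\in\mathbb R}\operatorname{diam}\{x:\varepsilon\le u(x,t)\le1-\varepsilon\}<\infty\qquad\text{for every }\varepsilon>0 .$$

**Theorem** (Lim–Zlatoš [LZ, Theorem 1.1]).

**(i)** *For each $\lambda>a_+$, the equation $H\phi+a\phi=\lambda\phi$ has a continuous solution $\phi_\lambda>0$ that tends to $\infty$ as $x\to-\infty$ and to $0$ as $x\to\infty$, both at least exponentially. The function $v_\lambda=e^{\lambda t}\phi_\lambda(x)$ is a super-solution of (1).*

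**(ii)** *There are $\lambda_0=\lambda_0(J,a_-)>0$, non-decreasing in $a_-$, and $h:[0,\infty)\to[0,1)$, depending only on $g$, such that*
$$h(0)=0,\qquad h'(0)=1,\qquad h(\infty)=1,\qquad h''<0\ \text{ on }(0,\infty), \tag{2}$$
*and $w_\lambda=h(v_\lambda)$ is a sub-solution of (1) whenever $a_+<\lambda<a_-+\lambda_0$.*

**(iii)** *For each such $\lambda$ there is a transition front $u_\lambda$ with $w_\lambda\le u_\lambda\le\min\{v_\lambda,1\}$.*

### Previous work

The strategy of trapping a front between $h(v_\lambda)$ and $v_\lambda$ is due to Zlatoš [Z], who treated classical diffusion. For non-local diffusion, KPP fronts were constructed in periodic media in [CDM, SZ] and in time-dependent media in [SS1]. Spreading speeds in general media are studied in [LiZ]. Shen and Shen [SS2] proved general regularity criteria for non-local fronts. To my knowledge, the only previous proof of the theorem above is the one in [LZ].

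### What is new

The contribution is the proof. We keep the strategy of [Z] and replace the technical steps of [LZ] as follows.

| Step | In [LZ] | Here |
|---|---|---|
| Decaying eigenfunction | $L^2$ resolvent and a differential inequality for tail integrals | A contraction, and one inequality for $\sup_{[x,\infty)}\phi$ |
| Harnack constant close to 1 | An auxiliary kernel $\kappa$ with $(\kappa*\phi)''=H\phi$, Riccati blow-up, and a two-sided comparison of $\kappa*\phi$ with $\phi$ | One extremal argument (Lemma 1) |
| The profile $h$ | Uchiyama's theorem [U] on KPP waves and their tails, and a phase-plane analysis to bound $h'''$ | An explicit integral (Lemma 2) |
| The front | Cauchy problems, the comparison principle, a Lipschitz estimate in three time regimes, and compactness | Monotone iteration and one linear ODE estimate |

The main simplifications are Lemmas 1 and 2. The proof gives $\lambda_0=c_J\min\{a_-,1\}$ with an explicit $c_J>0$. As in [LZ], no sharpness is claimed for $\lambda_0$. The hypotheses $g'(1)\ge-1$ and $f_u\le0$ on $[\theta_1,1]$ are not used.

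Inequality (3) below and the device of sending a source to $-\infty$ come from [LZ]; both are proved here. Lemma 1 is in the spirit of the Cheng–Yau gradient estimate [CY] and of extremal proofs of the Choquet–Deny theorem [CD]. Monotone iteration is classical [S]. Treating spatial differences as solutions of an ODE in time follows [LZ], and integrating that ODE from $t=-\infty$ follows [SS2]. No result from these papers is assumed.

## 2. The eigenfunction: proof of (i)

By (J), we have $J>0$ on $(-\delta,\delta)$, so $J*J>0$ on $[-\delta,\delta]$. Hence $|J'|\le A\,J*J$ on $\mathbb R$, where
$$A:=\frac{\max|J'|}{\min_{[-\delta,\delta]}J*J}.$$
Suppose that $\phi\ge0$ is continuous and that $\psi=J*\phi$ satisfies $\psi\le(1+s)\phi$ on $[x-\delta,x+\delta]$. Then, at the point $x$,
$$J*\psi\le(1+s)\psi,\qquad |\psi'|\le|J'|*\phi\le A\,J*\psi\le A(1+s)\psi . \tag{3}$$

Fix $\lambda>a_+$ and put
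$$s=\lambda-a_-,\qquad q=(1+\lambda-a_+)^{-1}<1,\qquad b=1+\lambda-a\in[q^{-1},1+s].$$
We shall find a continuous $\phi>0$ with $J*\phi=b\phi$ and
$$\phi(y)\le R\,q^{\lfloor (y-x)/\delta\rfloor}\phi(x)\quad\text{for } y\ge x,\qquad R:=(1+s)e^{A(1+s)\delta}. \tag{4}$$
This proves (i), because $v=e^{\lambda t}\phi$ then satisfies $v_t=Hv+av\ge Hv+f(x,v)$.

Let $\eta_n$ be bounded and continuous, positive on $(-\infty,-n)$ and zero elsewhere. The map $\phi\mapsto(J*\phi+\eta_n)/b$ is a sup-norm contraction on the non-negative bounded continuous functions. Its fixed point $\phi_n$ is positive on $(-\infty,-n)$. It is therefore positive everywhere, since at a first zero we would have $J*\phi_n>0$.

Put $\psi_n=J*\phi_n$, so that $\psi_n=b\phi_n$ on $[-n,\infty)$. By (3), $|(\log\psi_n)'|\le A(1+s)$ on $[-n+\delta,\infty)$. For $x\ge-n+\delta$ it follows that $\phi_n\le R\phi_n(x)$ on $[x,x+\delta]$.

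For such $x$, let $M(x)=\sup_{[x,\infty)}\phi_n$. The inequality $\phi_n\le q\,J*\phi_n$ on $[-n,\infty)$ gives
$$M(x+\delta)\le qM(x).$$
Since $q<1$, this forces $M(x)=\max_{[x,x+\delta]}\phi_n\le R\phi_n(x)$. Iterating the displayed inequality now gives (4) for $\phi_n$ when $y\ge x\ge-n+\delta$.

By the Arzelà–Ascoli theorem, a subsequence of $\log(\psi_n/\psi_n(0))$ converges locally uniformly. Call the limit $\log\psi$. Then $\phi_n/\psi_n(0)\to\phi:=\psi/b>0$ locally uniformly along this subsequence. Hence $J*\phi=b\phi$, and (4) holds. ∎

## 3. Small oscillation

**Lemma 1.** *There is $B=B(J)\ge1$ with the following property. If $0<s\le1$, $\phi>0$ is continuous, and $\phi\le J*\phi\le(1+s)\phi$ on $\mathbb R$, then*
$$|\log\phi(x)-\log\phi(y)|\le B\sqrt s\qquad\text{whenever }|x-y|\le\delta .$$

The idea is that $\psi=J*\phi$ behaves like an exponential near a point where $\psi'/\psi$ is almost maximal. Convolution with $J$ multiplies $e^{Lx}$ by at least $1+cL^2$, but it multiplies $\psi$ by at most $1+s$.

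*Proof.* Let $\psi=J*\phi$ and $L=\sup|\psi'|/\psi$. By (3), $L\le2A$. After reflecting $x\mapsto-x$ if necessary, $L=\sup\psi'/\psi$. Thus
$$D:=L\psi-\psi'=(LJ-J')*\phi\quad\text{satisfies}\quad D\ge0,\quad\inf D/\psi=0 .$$
Since $0\le\psi-\phi\le s\phi$, inequality (3) gives
$$J*D-D=(LJ-J')*(\psi-\phi)\le s\,(L\psi+|J'|*\phi)\le4As\,\psi . \tag{5}$$

Integrating the derivative of $z\mapsto e^{-Lz}\psi(x+z)$ yields
$$e^{Ly}\psi(x)-\psi(x+y)=\int_0^ye^{L(y-z)}D(x+z)\,dz .$$
Multiply by $J(y)$ and integrate in $y$. The right side is non-positive for $y\le 0$, and $J(y)\le J(z)$ for $0\le z\le y$. Therefore
$$\psi(x)\int J(y)e^{Ly}\,dy-(J*\psi)(x)\le\delta e^{2A\delta}(J*D)(x).$$
Apply (3) and (5), divide by $\psi(x)$, and take the infimum over $x$. With $\sigma^2=\int y^2J(y)\,dy$, we obtain
$$1+\tfrac12\sigma^2L^2\le\int J(y)\cosh(Ly)\,dy=\int J(y)e^{Ly}\,dy\le1+s+4A\delta e^{2A\delta}s .$$

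Finally, $0\le\log\psi-\log\phi\le s$, so $|\log\phi(x)-\log\phi(y)|\le s+L\delta$ when $|x-y|\le\delta$. The lemma follows with
$$B=1+\frac\delta\sigma\sqrt{2+8A\delta e^{2A\delta}} .\qquad∎$$

## 4. The sub-solution: proof of (ii)

If there were no diffusion, we could take $h$ to solve $vh'=g(h)$. We solve $vh'=G(h)$ instead, choosing $G<g$ so that the gap $g-G$ absorbs the Taylor remainder of $h$.

**Lemma 2.** *There is $h:[0,\infty)\to[0,1)$, depending only on $g$, that satisfies (2) and $h(v)\le v$ and has the following property. For all $v>0$ and $r\ge\frac12$, the gap $\Gamma(v):=g(h(v))-vh'(v)$ is positive and*
$$h(rv)-h(v)\ge(r-1)\,vh'(v)-64(r-1)^2\,\Gamma(v). \tag{6}$$

*Proof.* **Choice of $G$.** By (G), the function $m(u)=g(u)/u$ is non-increasing on $(0,1)$, with $0<m\le1$ and $\int_0^1(1-m)\,du/u<\infty$. For $0<u<1$ define
$$p(u)=u\int_u^1\frac{m(z)}{z^2}\,dz,\qquad\tau(u)=1-p(u),\qquad G(u)=u\,p(u)^2 .$$
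Monotonicity of $m$ gives $0<p\le(1-u)m$, so $0<\tau<1$. Differentiation gives $u\tau'=m-p$, and hence
$$0\le u\tau'\le\tau . \tag{7}$$
Since $1-G'=(1+p)\tau+2p\,u\tau'$ and $g-G=u(m-p^2)\ge up\tau$, we have
$$0<1-G'\le4\tau,\qquad g-G\ge\tau G>0. \tag{8}$$

**Definition of $h$.** Put
$$V(u)=u\exp\int_0^u\Big(\frac1{p(z)^2}-1\Big)\frac{dz}z ,\qquad 0\le u<1.$$
The integral converges at $0$. Indeed, $0<p^{-2}-1\le2\tau/p^2$, the function $p$ is positive and non-increasing by (7), and $\tau/u=\tau'+(1-m)/u$ is integrable.

Thus $V(u)\ge u$, and $V(u)/u\to1$ as $u\to0$. Also $V(u)\to\infty$ as $u\to1$, because $p\le1-u$. Finally, $V'=V/G>0$ on $(0,1)$.

Let $h=V^{-1}$. Then $h\in C^2(0,\infty)$, $h(v)\le v$, and
$$vh'=G(h),\qquad vh''=(G'(h)-1)\,h' .$$
Together with (8), this proves (2).

**Proof of (6).** Let $Q(v)=\tau(h(v))h'(v)/v>0$. By (8),
$$-h''\le4Q,\qquad v^2Q(v)\le\Gamma(v).$$
Writing $u=h(v)$ and using (7) and (8), we get
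$$\frac{vQ'(v)}{Q(v)}=p(u)^2\,\frac{u\tau'(u)}{\tau(u)}+\big(G'(u)-1\big)-1\in[-5,0].$$
So $Q(\zeta)\le Q(v/2)\le32\,Q(v)$ for all $\zeta\ge v/2$. For such $\zeta$ we have $-v^2h''(\zeta)\le128\,\Gamma(v)$, and Taylor's formula gives (6). ∎

*Proof of (ii).* Set
$$\lambda_0=\frac{\min\{a_-,1\}}{256B^2}.$$
Let $a_+<\lambda<a_-+\lambda_0$, $s=\lambda-a_-$, $v=v_\lambda$ and $w=h(v)$. Lemma 1 applies to $\phi_\lambda$. For $|y|\le\delta$, the ratio $r=v(x-y,t)/v(x,t)$ therefore satisfies
$$|\log r|\le B\sqrt s\le\tfrac1{16}. \tag{9}$$
In particular, $r\ge\frac12$ and $64(r-1)^2\le256B^2s\le a(x)$.

Multiplying (6) by $J(y)$ and integrating gives $Hw\ge h'(v)Hv-a\Gamma(v)$. Since $w_t=h'(v)(Hv+av)$, we conclude that
$$w_t-Hw\le a\,\big(vh'(v)+\Gamma(v)\big)=a\,g(w)\le f(x,w).\qquad∎$$

## 5. The front: proof of (iii)

Keep $\lambda$, $v$ and $w$ as above. Let $K$ bound $|f_u|$, $|f_{uu}|$ and $|f_{xu}|$ on $\mathbb R\times[0,1]$.

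**Existence.** For Borel functions $u:\mathbb R^2\to[0,1]$ define
$$Nu=J*u+Ku+f(x,u),\qquad (Tu)(x,t)=\int_{-\infty}^te^{-(K+1)(t-t')}(Nu)(x,t')\,dt' .$$
Both maps preserve order, and $T0=0$, $T1=1$.

By (ii), $w_t+(K+1)w\le Nw$, which integrates to $w\le Tw$. If $u\le v$, then
$$Nu\le J*v+Kv+av=(\lambda+K+1)v,$$
so $Tu\le v$. Since $w\le v$, the iterates $T^nw$ increase to a function $u$ with
$$h(v)\le u\le\min\{v,1\}. \tag{10}$$
By monotone convergence, $u=Tu$.

This identity shows that $u$ is Lipschitz in $t$, uniformly in $x$. Hence $Nu$ is continuous in $t$. We may therefore differentiate $u=Tu$ in $t$, and we find that (1) holds at every point.

**Continuity.** Fix $x,y$ with $|x-y|\le\delta$. Write $v(t)=v(x,t)$ and $d(t)=u(y,t)-u(x,t)$. By (9) and (10), $u(\cdot,t)\le2v(t)$ on $[x-2\delta,x+2\delta]$.

Subtracting (1) at $x$ from (1) at $y$ gives $d'=(\beta-1)d+E$, where
$$\beta(t)=\int_0^1f_u\big(x,u(x,t)+\theta d(t)\big)\,d\theta\le\lambda+2Kv(t),$$
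$$E(t)=(J*u)(y,t)-(J*u)(x,t)+f(y,u(y,t))-f(x,u(y,t)).$$
Since $f_x(\cdot,0)=0$, we have $|f_x|\le Ku$. Hence $|E|\le C|x-y|\,v$ with $C=2(\|J'\|_{L^1}+K)$.

The function $\rho=d/v$ satisfies $|\rho|\le2$ and $\rho'=(\beta-1-\lambda)\rho+E/v$. For every $t_0\le t$,
$$\int_{t_0}^t(\beta-1-\lambda)\,dt'\le-(t-t_0)+2Kv(t)/\lambda .$$
Variation of constants, with $t_0\to-\infty$, therefore gives
$$|\rho(t)|\le C|x-y|\,e^{2Kv(t)/\lambda}.$$
So $u$ is locally Lipschitz on $\mathbb R^2$, and $u_t$ is continuous by (1).

**Limits and width.** The limits $u(-\infty,t)=1$ and $u(+\infty,t)=0$ follow from (10), (i) and $h(\infty)=1$.

Suppose that $x\le y$ and that both $u(x,t)$ and $u(y,t)$ lie in $[\varepsilon,1-\varepsilon]$. By (10) and (4),
$$\varepsilon\le v(y,t)\le Rq^{\lfloor(y-x)/\delta\rfloor}v(x,t)\le Rq^{\lfloor(y-x)/\delta\rfloor}h^{-1}(1-\varepsilon).$$
Consequently
$$y-x\le\delta+\delta\,\frac{\log\big(R\,h^{-1}(1-\varepsilon)/\varepsilon\big)}{\log(1+\lambda-a_+)} ,$$
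independently of $t$. Thus $u_\lambda:=u$ is a transition front, and the theorem is proved. ∎

## 6. Complements

The following facts are not part of the theorem. They appear in [LZ] and also follow from the proof above.

1. **Exact decay.** By (10) and $h'(0)=1$, we have $u_\lambda/v_\lambda\to1$ as $x\to\infty$.

2. **A uniform Lipschitz bound.** Here we do use $f_u\le0$ on $[\theta_1,1]$. Let $v_1=\max\{1,2h^{-1}(\theta_1)\}$ and $\tilde v=\min\{v,v_1\}$. In the continuity step, $|E|\le C|x-y|\tilde v$, and $\beta\le0$ once $v\ge v_1$. The same calculation with $\rho=d/\tilde v$ gives $|\rho|\le Ce^{2Kv_1/\lambda}|x-y|$. Concavity of $h$ gives $\tilde v\le v_1u/h(v_1)$. Hence $|u_x|\le C'u$ almost everywhere, for a constant $C'$.

3. **Time-dependent reactions.** The proof is unchanged if $f$ also depends continuously on $t$, provided that (F) holds uniformly in $t$ and $a$ is independent of $t$.

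4. **Superpositions.** Let $c_n>0$ be summable, and let $\lambda_n$ lie in a compact subset of $(a_+,a_-+\lambda_0)$. With the normalization $(J*\phi_{\lambda_n})(0)=1$ of Section 2, the series $v=\sum c_nv_{\lambda_n}$ converges locally uniformly and solves $v_t=Hv+av$. Inequalities (4) and (9), with the worst constants, pass to the sum. In Section 5 it suffices to use $Nu\le v_t+(K+1)v$ and $v_t\ge\lambda v$, with $\lambda=\inf\lambda_n$. So there is a transition front between $h(v)$ and $\min\{v,1\}$.
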